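\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.6cm]{geometry}
\usepackage{cite}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Rt}{{}^{(3)}\!R}
\newcommand{\bK}{\mathbf{K}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\aL}{\alpha_{\rm L}}
\newcommand{\aT}{\alpha_{\rm T}}
\newcommand{\LH}{{\cal L}_{\rm H}}
\newcommand{\CR}{{\cal C}_{\rm R}}
\newcommand{\sA}{\mathsf{A}}
\newcommand{\sB}{\mathsf{B}}
\newcommand{\sC}{\mathsf{C}}
\newcommand{\sS}{\mathsf{S}}
\newcommand{\sV}{\mathsf{V}}
\newcommand{\qa}{\mathsf{a}}
\newcommand{\qb}{\mathsf{b}}
\newcommand{\qc}{\mathsf{c}}

\title{\bf Stable mimetic gravity as Horndeski theories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

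\begin{abstract}
We classify the stable mimetic theories whose Lagrangian is an arbitrary function of the scalar field and of the extrinsic and intrinsic curvature tensors of its level surfaces. We require a cosmological solution with a propagating scalar and no ghost or gradient instability. On neighbouring backgrounds, we require that short waves have non-negative energy and no $\omega^2\propto k^4$ dispersion. Near the solution, and apart from at most one instant, these theories are exactly those obtained by eliminating the lapse from a Horndeski Lagrangian. Their field equations are therefore equivalent to second-order ones, also in the presence of matter, and no extra mode appears outside the unitary gauge. Mimetic gravity can thus be both degenerate and stable. We give an explicit model with a $\Lambda$CDM background, luminal gravitational waves and a positive squared sound speed.
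\end{abstract}

\tableofcontents

\section{Introduction}

Mimetic gravity \cite{CM} is a scalar-tensor theory in which the gradient of the scalar field $\phi$ has unit norm. In its simplest version the scalar behaves as dust (see \cite{Mukohyama,LSV} for precursors and \cite{Malaeb} for a recent review). Terms with second derivatives of $\phi$ give this dust a sound speed \cite{CMV}, but they also bring a ghost or a gradient instability \cite{Ramazanov,Ijjas,Firouzjahi}.

Langlois, Mancarella, Noui and Vernizzi \cite{LMNV} studied all mimetic Lagrangians made of $f_2(\phi)R$ and an arbitrary function of $\phi$ and its first two derivatives. They showed that these are Degenerate Higher-Order Scalar-Tensor (DHOST) theories \cite{LN}, and that either the scalar or the tensor perturbations are unstable whenever the scalar has a sound speed. Takahashi and Kobayashi \cite{TK} obtained the same instability, together with a Hamiltonian count of three degrees of freedom.

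The instability can be avoided by coupling the second derivatives of $\phi$ to the curvature \cite{HNK,Zheng17,Gorji}. It was argued in \cite{TK} that such couplings spoil the degeneracy, and the Hamiltonian analyses of \cite{Zheng18,GBM} did find four or more degrees of freedom outside the unitary gauge (see \cite{shadowy} for the interpretation of such modes). To our knowledge, it has remained open whether a mimetic theory with a propagating scalar can be both stable and degenerate on every slicing.

Here we show that it can, and we give a classification. We allow an arbitrary dependence on the extrinsic curvature and on the Ricci tensor of the uniform-$\phi$ hypersurfaces. This includes the theories of \cite{LMNV,TK} and the general action of Hirano, Nishi and Kobayashi \cite{HNK}. We impose stability on a cosmological solution, and the absence of negative energy and of $k^4$ dispersion at leading order on all nearby backgrounds. The Lagrangian, initially a free function of ten variables, then reduces to four functions of two variables. These are the four functions of a Horndeski theory \cite{Horndeski} for a second metric, and degeneracy follows.

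Several ingredients are known. The elimination of the lapse goes back to Baierlein, Sharp and Wheeler \cite{BSW}. We take the ADM form of Horndeski theories from \cite{GLPV}, and our cosmological action without matter is a special case of that in \cite{HNK}. Horndeski terms were recovered from degeneracy conditions on low-order polynomial Lagrangians with a dynamical foliation in \cite{HuGao}. Our theories differ from ``mimetic Horndeski gravity'' \cite{Arroja}, where the constraint is imposed on the Horndeski metric itself and the sound speed vanishes. They also differ from the mimetic formulation of $k$-essence in \cite{JSVY}, which uses additional fields.

Section \ref{sec:theories} defines the theories and constructs those of Horndeski type. Section \ref{sec:pert} treats linear perturbations, first at short wavelengths on any background and then in cosmology with matter. The classification is derived in Section \ref{sec:class} and illustrated in Section \ref{sec:ex}. Section \ref{sec:concl} contains our conclusions. The algebraic step of the proof is given in the Appendix.

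\section{Mimetic gravity with curvature couplings}
\label{sec:theories}

We begin with the general action, and then single out a family whose field equations can be brought to second order.

\subsection{Mimetic Lagrangians}

Let $\phi_\mu\equiv\partial_\mu\phi$, $\phi_{\mu\nu}\equiv\nabla_\mu\phi_\nu$ and $X\equiv g^{\mu\nu}\phi_\mu\phi_\nu$. When $X=-1$, the uniform-$\phi$ hypersurfaces have the induced metric $h_{\mu\nu}=g_{\mu\nu}+\phi_\mu\phi_\nu$ and the curvature tensors
\be
K_{\mu\nu}=-\phi_{\mu\nu}\,,\qquad
\Rt_{\mu\nu}=h_\mu^\alpha h_\nu^\beta h^{\rho\sigma}R_{\rho\alpha\sigma\beta}-KK_{\mu\nu}+K_{\mu\rho}K^\rho_\nu\,.
\ee
We denote by $\bK$ and $\bG$ the symmetric $3\times3$ matrices that represent $K_{ij}$ and $\Rt_{ij}-\frac12\Rt\,h_{ij}$ in an orthonormal frame. Thus $K=\tr\bK$ and $\Rt=-2\tr\bG$. We consider the action
\be
\label{action}
S=\int d^4x\sqrt{-g}\,\big[L(\phi,\bK,\bG)+\lambda(X+1)\big]+S_{\rm m}[g_{\mu\nu},\psi]\,,
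\ee
where $L$ is any smooth rotation-invariant function. Equivalently, one can drop the multiplier $\lambda$ and substitute $g_{\mu\nu}=-\tilde X\tilde g_{\mu\nu}$, which gives a conformally invariant action for $\tilde g_{\mu\nu}$ \cite{Barvinsky,LMNV}. As in \cite{LMNV}, matter is a minimally coupled $k$-essence field,
\be
\label{matter}
S_{\rm m}=\int d^4x\sqrt{-g}\,P(Y)\,,\qquad Y\equiv g^{\mu\nu}\partial_\mu\psi\,\partial_\nu\psi\,.
\ee

In the unitary gauge $\phi=t$, the constraint sets the lapse to one. The lapse equation only determines $\lambda$, and the equation for $\phi$ follows from the Bianchi identity. The remaining equations are those of
\be
\label{reduced}
S=\int dt\,d^3x\sqrt h\,L(t,\bK,\bG)+S_{\rm m}\,,\qquad K_{ij}=\tfrac12\big(\dot h_{ij}-D_iN_j-D_jN_i\big)\,.
\ee
The theories of \cite{LMNV,TK} have $L=f_2(t)\,\Rt+F(t,\bK)$. The couplings $f(\phi,\Box\phi)R$ of \cite{Zheng17,Zheng18} also take the form \eqref{reduced} after an integration by parts.

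\subsection{Theories of Horndeski type}
\label{sec:Htype}

Take four functions $a_0$, $a_1$, $b_0$, $b_1$ of $t$ and of an auxiliary variable $\nu$. With a prime denoting $\partial/\partial\nu$, define
\be
\label{LH}
\LH\equiv a_0+a_1K+b_0\,\Rt+b_0'\,\big(K_{ij}K^{ij}-K^2\big)+b_1\tr(\bK\bG)+b_1'\det\bK\,.
\ee
We say that $L$ is \emph{of Horndeski type} in an open set if it results from eliminating $\nu$ from $\LH$. In other words, there is a smooth function $\nu(t,\bK,\bG)$ for which
\be
\label{envelope}
L=\LH\,,\qquad \LH'=0\,,\qquad \LH''\neq0\,.
\ee
One can then replace $L$ by $\LH$ in \eqref{reduced} and vary $\nu$ independently. After a shift of $\nu$, we may assume locally that $\nu>0$.

Let us introduce the metric
\be
\bar g_{\mu\nu}\equiv g_{\mu\nu}+(1-2\nu)\,\phi_\mu\phi_\nu\,.
\ee
It has the same spatial metric and shift as $g_{\mu\nu}$, but its lapse $\bar N=\sqrt{2\nu}$ is unconstrained. Its extrinsic curvature is $\bar\bK=\bK/\bar N$, and $\bar X\equiv\bar g^{\mu\nu}\phi_\mu\phi_\nu=-1/(2\nu)$. In these variables,
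\be
\label{GLPVform}
\sqrt h\,\LH=\sqrt{-\bar g}\,\Big[A_2+A_3\bar K+A_4\big(\bar K^2-\bar K_{ij}\bar K^{ij}\big)+B_4\,\Rt+6A_5\det\bar\bK+B_5\tr(\bar\bK\bG)\Big]\,,
\ee
with
\be
\label{dictionary}
A_2=\frac{a_0}{\bar N}\,,\quad A_3=a_1\,,\quad A_4=-\bar Nb_0'\,,\quad B_4=\frac{b_0}{\bar N}\,,\quad A_5=\frac{\bar N^2b_1'}{6}\,,\quad B_5=b_1\,.
\ee
According to eqs.~(7)--(16) of \cite{GLPV}, a Lagrangian of the form \eqref{GLPVform} is a Horndeski Lagrangian in the unitary gauge precisely when
\be
A_4=-B_4+2\bar XB_{4,\bar X}\,,\qquad A_5=-\tfrac13\bar XB_{5,\bar X}\,.
\ee
Since $\bar X\partial_{\bar X}=-\nu\,\partial_\nu$, the functions \eqref{dictionary} are the general solution of these two conditions. The mimetic theory is therefore equivalent to the covariant theory
\be
\label{dual}
S=S_{\rm Horndeski}[\bar g_{\mu\nu},\phi]+S_{\rm m}[g_{\mu\nu},\psi]\,,\qquad
g_{\mu\nu}=\bar g_{\mu\nu}-\Big(1+\frac1{\bar X}\Big)\phi_\mu\phi_\nu\,,
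\ee
in which $\bar g_{\mu\nu}$, $\phi$ and $\psi$ are varied freely. The non-invertible disformal transformation responsible for $X=-1$ now appears only in the matter coupling.

The matter action in \eqref{dual} contains no derivative of $\bar g_{\mu\nu}$ and only first derivatives of $\phi$ and $\psi$. Hence all the field equations of \eqref{dual} are of second order. Moreover, the maps between the solutions of \eqref{action} and those of \eqref{dual} are local and covariant in both directions, so the equivalence does not depend on the slicing. A mimetic theory of Horndeski type is thus degenerate in any gauge. Besides matter, it contains at most the scalar and the two tensor modes of Horndeski gravity. The same argument applies to any matter Lagrangian that is first order in derivatives and does not involve the connection, such as that of a gauge field.

\section{Linear perturbations}
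\label{sec:pert}

We now return to a general $L$ and formulate the two requirements on which the classification rests.

We use the following notation for symmetric $3\times3$ matrices $x$, $y$ and vectors $n$, $\xi$:
\be
x\cdot y\equiv\tr(xy)\,,\qquad (x\times y)_{ij}\equiv\epsilon_{ikl}\,\epsilon_{jmp}\,x_{km}\,y_{lp}\,,\qquad (n\odot\xi)_{ij}\equiv\tfrac12(n_i\xi_j+\xi_in_j)\,,
\ee
and $nn\equiv n\odot n$. The product $x\cdot(y\times z)$ is totally symmetric, $\one\times x=(\tr x)\one-x$, and $x\cdot(x\times x)=6\det x$. For $n\neq0$, let
\be
W_n\equiv\{x\ :\ xn=0\}\,,\qquad J_nx\equiv nn\times x\,.
\ee
The map $J_n$ annihilates every $n\odot\xi$, and its image is $W_n$. For a unit vector $n$, the space $W_n$ is spanned by the projector $\Pi\equiv\one-nn$ and by the transverse traceless (TT) matrices. One has $J_n\Pi=\Pi$, and $J_nx=-x$ if $x$ is TT.

\subsection{Short waves on an arbitrary background}
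\label{sec:short}

Let $Q$ be the Hessian of $L$ with respect to $(\bK,\bG)$ at a given point of the background. For variations $\kappa=\delta\bK$ and $r=\delta\bG$, we write
\be
Q(\kappa,r)=\sA(\kappa,\kappa)+2\sB(\kappa,r)+\sC(r,r)\,.
\ee
Consider a wave with wave vector $kn$, where $|n|=1$ and $k$ is large. A spatial diffeomorphism brings its amplitude $\gamma=\delta h_{ij}$ into $W_n$. At leading order,
\be
\label{kappar}
\kappa=\tfrac12\dot\gamma+n\odot\xi\,,\qquad r=-\tfrac12k^2J_n\gamma\,,
\ee
where $\xi$ is proportional to the perturbation of the shift.

We count a time derivative as $k^2$, and $\xi$ as $k^2\gamma$. The leading part of the quadratic Lagrangian, of order $k^4\gamma^2$, is then $\frac12Q(\kappa,r)$ with constant coefficients. The second-order variations of $\bK$, $\bG$ and $\sqrt h$, the derivatives of the background and the mixing with matter are all of lower order.

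Define a $3\times3$ matrix $\Gamma_n$ and a vector $\Lambda_nr$ by
\be
\label{GammaLambda}
\xi\cdot\Gamma_n\xi'\equiv\sA(n\odot\xi,n\odot\xi')\,,\qquad \xi\cdot\Lambda_nr\equiv\sB(n\odot\xi,r)\,.
\ee
If $\Gamma_n$ is invertible, the momentum constraint determines $\xi$. For $w,r\in W_n$, we denote the stationary value of $Q(w+n\odot\xi,r)$ with respect to $\xi$ by
\be
\label{Qbar}
\bar\sA(w,w)+2\bar\sB(w,r)+\bar\sC(r,r)\,.
\ee
In particular,
\be
\label{Cbar}
\bar\sC(r,r')=\sC(r,r')-\Lambda_nr\cdot\Gamma_n^{-1}\Lambda_nr'\,.
\ee
Up to a positive factor and a total derivative, the Lagrangian of the three remaining modes is
\be
\label{Lshort}
\bar\sA(\dot\gamma,\dot\gamma)-k^2\,\sS(\dot\gamma,\gamma)-k^4\,\sV(\gamma,\gamma)\,,
\ee
where
\be
\sS(\gamma,\gamma')\equiv\bar\sB(\gamma,J_n\gamma')-\bar\sB(\gamma',J_n\gamma)\,,\qquad
\sV(\gamma,\gamma')\equiv-\bar\sC(J_n\gamma,J_n\gamma')\,.
\ee
The corresponding energy is $\bar\sA(\dot\gamma,\dot\gamma)+k^4\sV(\gamma,\gamma)$.

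We call $L$ \emph{regular} at $(t,\bK,\bG)$ if, for every direction $n$, the matrix $\Gamma_n$ is invertible and
\begin{itemize}
\item[(i)] there is no ghost or gradient instability at leading order, i.e.\ $\bar\sA>0$ and $\sV\geq0$;
\item[(ii)] the Lagrangian \eqref{Lshort} has no mode with a non-zero frequency $\omega\propto k^2$.
\end{itemize}
Condition (ii) excludes waves whose speed grows linearly with $k$. It is also motivated by degeneracy. Such waves raise the total degree of the dispersion relation above six, and hence give additional roots for the frequency measured on a tilted slicing.

In a basis of $W_n$ where $\bar\sA$ is the identity, the dispersion relation is
\be
\det\big(\omega^2-i\omega k^2\sS-k^4\sV\big)=\omega^6-\big(\tr\sV+\tfrac12\tr\sS^{T}\sS\big)k^4\omega^4+\dots=0\,.
\ee
Condition (ii) requires the coefficient of $\omega^4$ to vanish. By (i), both terms in this coefficient are non-negative. Therefore, given that $\Gamma_n$ is invertible and $\bar\sA>0$, regularity is equivalent to
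\be
\label{CR}
\CR:\qquad \sS=0\,,\qquad \sV=0\qquad\text{for all } n\,.
\ee
As with the degeneracy conditions of DHOST theories, we will impose $\CR$ as an identity on an open set of values of $(t,\bK,\bG)$. This set includes anisotropic and spatially curved configurations.

\subsection{Cosmological perturbations}
\label{sec:cosmo}

Consider a flat FLRW solution, for which $\bK=H\one$ and $\bG=0$. Rotational invariance gives
\be
\label{expansion}
L=L_0(t)+L_1(t)\,\delta K+L_2(t)\,\Rt+\tfrac12Q_*(\delta\bK,\bG)+\dots\,,
\ee
\be
Q_*=M^2\big[\kappa\cdot\kappa-(\tr\kappa)^2\big]+s\,(\tr\kappa)^2+2b\,\kappa\cdot r+2c_1\tr\kappa\,\tr r+c_2\,r\cdot r+c_3(\tr r)^2\,,
\ee
with time-dependent coefficients. In the notation of \cite{LMNV}, $s=-\frac23M^2\aL$.

Here $\Gamma_n=\frac12M^2\Pi+s\,nn$, which is invertible when $M^2\aL\neq0$. We assume this from now on. In the theories of \cite{LMNV}, it is the case in which the scalar has a sound speed. For $r\in W_n$ one has $\Lambda_nr=c_1(\tr r)\,n$, so that $\sV=0$ amounts to $c_2=0$ and $c_3=c_1^2/s$. The form $\sS$ vanishes by rotation and reflection symmetry. Setting $\tau\equiv-c_1/(2s)$, we find that $\CR$ holds on the background if and only if
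\be
\label{Qstar}
Q_*=-M^2\,\one\cdot(\kappa\times\kappa)+2b\,\kappa\cdot r+s\,(\tr\kappa-2\tau\tr r)^2\,.
\ee

For any function $f(t)$ one has, up to boundary terms,
\be
\int dt\,d^3x\sqrt h\,fK=-\int dt\,d^3x\sqrt h\,\dot f\,,\qquad
\int dt\,d^3x\sqrt h\,f\,\bK\cdot\bG=\frac12\int dt\,d^3x\sqrt h\,\dot f\;\Rt\,.
\ee
We apply these identities to the terms in $L_1$ and $b$. The terms that multiply $\sqrt h$ alone then cancel by the background equation
\be
\label{background}
\dot L_1+3HL_1-L_0=p_{\rm m}\,.
\ee
With $M^2(1+\aT)\equiv2L_2+\dot b+Hb$, the remaining gravitational action is
\be
\label{EFT}
\int dt\,d^3x\sqrt h\,\frac{M^2}2\Big\{\delta K_{ij}\delta K^{ij}-\delta K^2+(1+\aT)\,\Rt-\frac23\aL\,\Xi^2\Big\}\,,\qquad \Xi\equiv\delta K+\tau\,\Rt\,.
\ee
For $\tau=0$, this is the effective action of \cite{LMNV}. The tensor modes have the kinetic coefficient $M^2/8$ and the squared speed $1+\aT$, whatever the value of $\tau$. Vector modes do not propagate.

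For scalar perturbations, we set $h_{ij}=a^2e^{2\zeta}\delta_{ij}$, $N^i=\delta^{ij}\partial_j\chi$ and $\psi=\psi_0(t)+\delta\psi$. At linear order, $\delta K=3\dot\zeta-\partial^2\chi$ and $\Rt=-4\partial^2\zeta/a^2$. We assume that matter is healthy,
\be
P_Y<0\,,\qquad c_{\rm m}^2\equiv\frac{P_Y}{P_Y-2\dot\psi_0^2P_{YY}}>0\,,
\ee
and define $j\equiv-2P_Y\dot\psi_0$. Then $a^3j$ is constant and $\rho_{\rm m}+p_{\rm m}=j\dot\psi_0$. The quadratic Lagrangian, divided by $a^3$, is
\be
\frac{M^2}2\Big[-6\dot\zeta^2+4\dot\zeta\,\partial^2\chi+2(1+\aT)\frac{(\partial\zeta)^2}{a^2}-\frac23\aL\Xi^2\Big]-j\,\delta\psi\,\delta K+L_\psi\,,
\ee
with $L_\psi\equiv-P_Y\big[\delta\dot\psi^2/c_{\rm m}^2-(\partial\delta\psi)^2/a^2\big]$. It is convenient to trade $\partial^2\chi=3\dot\zeta+\tau\,\Rt-\Xi$ for $\Xi$, whose equation of motion is
\be
\Xi=-\frac{3\,(2M^2\dot\zeta+j\,\delta\psi)}{2M^2\aL}\,.
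\ee
Substituting this solution and integrating the term $\dot\zeta\,\partial^2\zeta$ by parts, we obtain
\be
\label{Squad}
S^{\rm quad}=\int dt\,d^3x\,a^3\bigg\{{\cal A}\dot\zeta^2-{\cal B}\frac{(\partial\zeta)^2}{a^2}+4j\tau\frac{\partial_i\zeta\,\partial_i\delta\psi}{a^2}+L_\psi+\frac{3j}{\aL}\dot\zeta\,\delta\psi+\frac{3j^2}{4M^2\aL}\delta\psi^2\bigg\}\,,
\ee
where
\be
\label{AB}
{\cal A}=3M^2\,\frac{1+\aL}{\aL}\,,\qquad {\cal B}=\frac4a\frac{d}{dt}\big(aM^2\tau\big)-M^2(1+\aT)\,.
\ee
Without matter, this agrees with eqs.~(43)--(45) of \cite{HNK}.

We call the solution \emph{stable} if $\aL\neq0$ and the kinetic and gradient energies of all propagating modes are positive definite. For the action above, this means
\be
\label{stable}
M^2>0\,,\qquad 1+\aT>0\,,\qquad {\cal A}>0\,,\qquad {\cal B}>8\tau^2(\rho_{\rm m}+p_{\rm m})\,.
\ee
The first and third inequalities are equivalent to $\bar\sA>0$. The two squared scalar speeds are then positive, and they are the roots of
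\be
\label{speeds}
(c^2-c_s^2)(c^2-c_{\rm m}^2)=\frac{8\tau^2(\rho_{\rm m}+p_{\rm m})}{\cal A}\,c_{\rm m}^2\,,\qquad c_s^2\equiv\frac{\cal B}{\cal A}\,.
\ee

The inequalities \eqref{stable} imply that $aM^2\tau$ is strictly increasing (an analogous monotonicity is used for Horndeski theories in \cite{LMR,Kobayashi}). Consequently, \emph{on a stable solution $\tau$ vanishes at most once}. A Lagrangian that is at most linear in the spatial curvature has $\sC=0$, so that $\CR$ forces $\tau=0$ at all times. Such a Lagrangian cannot be both regular and stable. This includes the instability of \cite{LMNV,TK}, and it also applies to the couplings $f(\phi,\Box\phi)R$.

\section{Classification}
\label{sec:class}

The conditions $\CR$ form an overdetermined system of nonlinear second-order equations for $L$. We solve it in two steps. We first determine the Hessian at each point, and then integrate.

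\subsection{Form of the Hessian}
\label{sec:hessian}

Let ${\cal F}$ be the family of quadratic forms
\be
\label{family}
Q(\kappa,r)=E\cdot(\kappa\times\kappa)+2b\,\kappa\cdot r+\sigma\,(\ell\cdot\kappa+E\cdot r)^2\,.
\ee
It has fourteen parameters: two symmetric matrices $E$ and $\ell$, and two numbers $b$ and $\sigma\neq0$. Differentiating \eqref{envelope} twice shows that the Hessian of a theory of Horndeski type belongs to ${\cal F}$, with
\be
\label{params}
E=b_1'\bK-2b_0'\one\,,\qquad \ell=\frac{\partial\LH'}{\partial\bK}\,,\qquad b=b_1\,,\qquad \sigma=-\frac1{\LH''}\,.
\ee

Every form in ${\cal F}$ with invertible $\Gamma_n$ satisfies $\CR$. To see this, note first that $\Gamma_nn=\sigma(\ell\cdot nn)\,\ell n$, so that $\ell\cdot nn\neq0$. Write $\kappa=\kappa_0+\xi_\parallel\,nn$, where $\kappa_0=w+n\odot\xi_\perp$ and $\xi_\perp$ is orthogonal to $n$. We can use $v\equiv\ell\cdot\kappa+E\cdot r$ as a variable instead of $\xi_\parallel$. For $w,r\in W_n$, this gives
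\be
Q=E\cdot(\kappa_0\times\kappa_0)+\sigma v^2+2\,\frac{E\cdot J_nw}{\ell\cdot nn}\,\big(v-\ell\cdot\kappa_0-E\cdot r\big)+2b\,w\cdot r\,.
\ee
The variables to be eliminated, $v$ and $\xi_\perp$, do not couple to $r$. Hence $\bar\sC=0$ and
\be
\bar\sB(\gamma,J_n\gamma')=b\,\gamma\cdot J_n\gamma'-\frac{(E\cdot J_n\gamma)(E\cdot J_n\gamma')}{\ell\cdot nn}\,.
\ee
This expression is symmetric in $\gamma$ and $\gamma'$, so $\sS=\sV=0$.

When $M^2$, $s$ and $\tau$ are non-zero, the cosmological Hessian \eqref{Qstar} is the member of ${\cal F}$ with
\be
\label{isoparams}
E=-M^2\one\,,\qquad \ell=\frac{M^2}{2\tau}\one\,,\qquad \sigma=\frac{4s\tau^2}{M^4}\,.
\ee
The following converse is proved in the Appendix.
\begin{quote}
{\bf Lemma.} \emph{Let $Q_*$ be given by \eqref{Qstar}, with $M^2s\tau\neq0$. Every quadratic form that is close enough to $Q_*$ and satisfies $\CR$ belongs to ${\cal F}$. Its parameters can be chosen close to those of $Q_*$, as smooth functions of the form.}
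\end{quote}
The Lemma assumes no symmetry of the nearby form, which has 78 independent components.

\subsection{Integration}

Suppose that $L$ satisfies $\CR$ near a point $(t_0,H(t_0)\one,0)$ where $M^2s\tau\neq0$. By the Lemma, its Hessian has the form \eqref{family} in a neighbourhood of this point, with $E$, $\ell$, $b$ and $\sigma$ smooth functions of $(t,\bK,\bG)$.

We work at fixed $t$, all the steps being smooth in this parameter. We denote by $d$ the exterior derivative on the twelve-dimensional space of $(\bK,\bG)$, and by $L_{\bK}$ and $L_{\bG}$ the gradients of $L$. Equation \eqref{family} then reads
\begin{align}
dL_{\bG}&=b\,d\bK+E\,\theta\,,\label{dLG}\\
dL_{\bK}&=E\times d\bK+b\,d\bG+\ell\,\theta\,,\label{dLK}
\end{align}
with
\be
\label{theta}
\theta\equiv\sigma\,(\ell\cdot d\bK+E\cdot d\bG)\,.
\ee
Since $\sigma E\neq0$, the one-form $\theta$ and the six components of $d\bK$ are linearly independent. We write $\simeq$ for equality up to terms that contain $\theta$ as a factor.

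The exterior derivative of \eqref{dLG} gives
\be
\label{int1}
db\wedge d\bK+E\,d\theta\simeq0\,.
\ee
Contracting with a matrix $Z$ orthogonal to $E$, we get $db\wedge(Z\cdot d\bK)\simeq0$. This holds for five independent one-forms $Z\cdot d\bK$, so $db\simeq0$. Equation \eqref{int1} then implies $d\theta\simeq0$. By the Frobenius theorem, there are local functions $z$ and $\mu\neq0$ such that $\theta=\mu\,dz$. We choose the neighbourhood so that the level sets of $z$ are connected. Then $b=b_1(z)$, and \eqref{dLG} shows that $L_{\bG}-b_1\bK$ depends on $z$ only.

The line of isotropic configurations, $\bK\propto\one$ and $\bG=0$, is transverse to the level sets of $z$, because $\sigma\tr\ell\neq0$. Each nearby level set therefore contains an isotropic point. At such a point, $L_{\bK}$ and $L_{\bG}$ are proportional to $\one$ by rotational invariance. It follows that
\be
\label{LG}
L_{\bG}=b_1(z)\,\bK-2b_0(z)\,\one\,,\qquad \mu E=b_{1,z}\,\bK-2b_{0,z}\,\one\,,
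\ee
for some function $b_0$. The second equation is obtained by inserting the first in \eqref{dLG}.

Equation \eqref{dLK} now becomes
\be
\label{int2}
d\big(L_{\bK}-b_1\bG\big)\simeq E\times d\bK\simeq\mu^{-1}d\mathbf U\,,\qquad
\mathbf U\equiv\tfrac12b_{1,z}\,\bK\times\bK-2b_{0,z}\,\one\times\bK\,.
\ee
Its exterior derivative gives $d\mu\wedge(E\times d\bK)\simeq0$. The map $x\mapsto E\times x$ is invertible, since $E$ is close to a non-zero multiple of $\one$. The six components of $E\times d\bK$ are thus independent modulo $\theta$, and $d\mu\simeq0$. Hence $\mu=\mu(z)$, and we can replace $z$ by a coordinate $\nu$ such that
\be
\theta=d\nu\,,\qquad \mu=1\,.
\ee
By \eqref{int2}, the matrix $L_{\bK}-b_1\bG-\mathbf U$ depends on $\nu$ only. Evaluating it at the isotropic point of each level set, we find
\be
\label{LK}
L_{\bK}=a_1(\nu)\,\one-2b_0'\,\one\times\bK+b_1\bG+\tfrac12b_1'\,\bK\times\bK\,.
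\ee

The expressions \eqref{LG} and \eqref{LK} for $L_{\bG}$ and $L_{\bK}$ are the gradients of \eqref{LH} at fixed $\nu$. The difference $L-\LH$ is therefore constant on each level set, and a suitable choice of $a_0(\nu)$ gives $L=\LH$. Differentiating this identity, we obtain $\LH'\,d\nu=0$, so that $\LH'=0$. Finally, we differentiate $\LH'=0$ with respect to $\bG$. Using $\partial\LH'/\partial\bG=E$ and $\partial\nu/\partial\bG=\sigma E$, we find $\LH''=-1/\sigma\neq0$. All three conditions \eqref{envelope} hold.

\subsection{Main result}

We can now combine this integration with the fact that $\tau$ vanishes at most once on a stable solution.
\begin{quote}
{\bf Theorem.} \emph{Let the mimetic theory \eqref{action} have a stable flat FLRW solution on a time interval, with or without matter. If $L$ is regular in a neighbourhood of the trajectory $(t,H(t)\one,0)$, then $L$ is of Horndeski type near every point of the trajectory, with at most one exception. Conversely, if $L$ is of Horndeski type near a point of the trajectory, it is regular near this point. Wherever $L$ is of Horndeski type, the theory is equivalent to the second-order theory \eqref{dual}.}
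\end{quote}
For the converse, stability ensures that $\Gamma_n$ is invertible and $\bar\sA>0$ on the trajectory, and hence nearby. The conditions $\CR$ then follow from Section \ref{sec:hessian}. The possible exception is the instant at which $\tau=0$. We show in Section \ref{sec:model} that it can occur.

The Theorem also applies to scalar-tensor theories without a mimetic constraint. Suppose that the unitary-gauge Lagrangian is a function of $t$, the lapse, $K_{ij}$ and $\Rt_{ij}$, and that the lapse equation can be solved algebraically for the lapse. In vacuum, eliminating the lapse leads to an action of the form \eqref{reduced}. If it is stable and regular, the original theory is locally equivalent to a Horndeski theory, with the same possible exception.

\section{Examples}
\label{sec:ex}

We first revisit a known model, and then construct one in which gravitational waves travel at the speed of light.

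\subsection{Imperfect dark matter}

The stable model given in eq.~(53) of \cite{HNK} can be written, in Planck units, as
\be
\label{HNKmodel}
L=\frac12\big(\Rt+K_{ij}K^{ij}-K^2\big)+\frac\alpha2\Big(K+\frac{\beta(t)}\alpha\,\Rt\Big)^2\,,
\ee
where $\alpha\neq0$ is constant. The coefficient of $\Rt^2$ was chosen there to cancel the $k^4$ term on the cosmological background. For $\beta\neq0$, this Lagrangian is obtained from \eqref{LH} with
\be
a_0=-\frac{u^2}{2\alpha}\,,\qquad a_1=u\,,\qquad b_0=\frac12+\frac{\beta u}{\alpha}\,,\qquad b_1=0\,,\qquad u\equiv\frac{\alpha}{2\beta}\big[\nu-\nu_0(t)\big]\,,
\ee
where $\nu_0$ is arbitrary. Indeed $b_0'=1/2$, and the elimination of $u$ produces the square in \eqref{HNKmodel}. This model is therefore degenerate on every slicing, although it contains the operator $K\,\Rt$, which was expected to introduce an extra mode \cite{TK}.

\subsection{A model with luminal gravitational waves}
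\label{sec:model}

Choose an expansion history $H(t)$, together with a solution of the matter equation on this background, and a function $\tau(t)$. Regard $H$, $p_{\rm m}$ and $\tau$ as functions of $\phi$. For constants $M^2>0$ and $\alpha>0$, consider
\be
\label{model}
S=\int d^4x\sqrt{-g}\,\Big[\frac{M^2}2R-V(\phi)-\frac{\alpha M^2}{3}\,\Xi^2+\lambda(X+1)\Big]+S_{\rm m}\,,
\ee
where $V\equiv M^2(2\dot H+3H^2)+p_{\rm m}$, and $\Xi$ now stands for
\begin{align}
\Xi&\equiv\tau\,({\cal T}+6H^2)-(1+4H\tau)(\Box\phi+3H)\,,\\
{\cal T}&\equiv2\big[G^{\mu\nu}\phi_\mu\phi_\nu+\phi_{\mu\nu}\phi^{\mu\nu}-(\Box\phi)^2\big]\,.
\end{align}
Here $G^{\mu\nu}$ is the four-dimensional Einstein tensor. In the unitary gauge, ${\cal T}=\Rt+K_{ij}K^{ij}-K^2$, which differs from $R$ by a total derivative.

The term $-\alpha M^2\Xi^2/3$ is the stationary value of $M^2[u\,\Xi+3u^2/(4\alpha)]$ with respect to $u$. For $\tau\neq0$ and $1+2\tau u>0$, we set $1+2\tau u=e^{\nu-1/2}$. The Lagrangian then takes the form \eqref{LH}, with
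\be
\begin{split}
&b_0=b_0'=\frac{M^2}2e^{\nu-1/2}\,,\qquad b_1=0\,,\qquad a_1=M^2(1+4H\tau)\,u\,,\\
&a_0=-V+M^2\Big[\frac{3u^2}{4\alpha}-3H(1+2H\tau)\,u\Big]\,.
\end{split}
\ee
The model is thus of Horndeski type.

On the chosen background, ${\cal T}=-6H^2$ and $\Xi=0$, so that \eqref{background} holds by the definition of $V$. At linear order, $\delta{\cal T}=\Rt-4H\delta K$ and $\Xi=\delta K+\tau\,\Rt$. The quadratic action is therefore \eqref{EFT}, with $\aL=\alpha$ and $\aT=0$. In fact $\aT=0$ on every flat FLRW solution of the model. The reason is that $L$ is a function of $t$, $K$ and ${\cal T}$ only, so the tensor kinetic and gradient terms have the same coefficient $\partial L/\partial{\cal T}$.

For an expanding universe, let us choose $\tau=1/(4H)$. Then ${\cal B}=-M^2\dot H/H^2$, and the conditions \eqref{stable} reduce to
\be
\label{NEC}
-2M^2\dot H>\rho_{\rm m}+p_{\rm m}\,.
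\ee
With several matter fields, each one adds its own term to the right-hand side. Now take for $H$ the $\Lambda$CDM expansion rate, with $S_{\rm m}$ describing everything except dark matter and the cosmological constant. The potential $V$ is then constant, and \eqref{NEC} states that the dark matter density is positive. The solution is thus stable at all times, with
\be
c_s^2=-\frac{\alpha}{3(1+\alpha)}\,\frac{\dot H}{H^2}>0\,.
\ee
This can be made arbitrarily small by decreasing $\alpha$. The two roots of \eqref{speeds} add up to $c_s^2+c_{\rm m}^2$, so both are subluminal if $c_s^2+c_{\rm m}^2\leq1$. If $c_{\rm m}=1$ and $\dot\psi_0\neq0$, the larger root exceeds one by an amount of order $\alpha$.

Finally, consider the model without matter and with $\tau=(2a)^{-1}\int_{t_0}^ta\,dt'$. Then ${\cal B}=M^2$ and the solution is stable. By continuity, $\CR$ also holds at $t_0$, so the theory is regular near the whole trajectory. However, at $t_0$ one has $\sC=0$. For a form in ${\cal F}$, this would imply $E=0$ and hence that $\sA$ has rank at most one, which contradicts $M^2\neq0$. The exception in the Theorem therefore cannot be removed.

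\section{Conclusion}
\label{sec:concl}

Degeneracy and stability are compatible in mimetic gravity with a propagating scalar. The instability found in \cite{LMNV,TK} corresponds to the branch $\tau=0$ of the conditions $\CR$. On the other branch, $\tau\neq0$, the Lagrangian is necessarily nonlinear in the curvature, and we have determined it completely near cosmological backgrounds. It is a Horndeski Lagrangian from which the lapse has been eliminated, and the mimetic metric is a non-invertible disformal transform of the Horndeski metric. This branch contains the model \eqref{HNKmodel} of \cite{HNK}, which is thereby shown to be degenerate. It also contains the model \eqref{model}, which is stable in the presence of matter throughout a $\Lambda$CDM history and has luminal gravitational waves.

The classification is local in field space, and it assumes $\aL\neq0$. It does not cover Lagrangians that depend on derivatives of $K_{ij}$ or $\Rt_{ij}$, nor theories in which one accepts $k^4$ dispersion. Our stability conditions concern ghosts and gradient instabilities, and they allow a Jeans-type growth on large scales. The formation of caustics and the behaviour near compact sources remain to be studied, and the second-order formulation \eqref{dual} should be useful for both.

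\appendix
\section{Proof of the Lemma}

The conditions $\CR$ and the family ${\cal F}$ are preserved if we multiply $Q$ by a non-zero constant, rescale $r$, or add a multiple of $\kappa\cdot r$ to $Q$. We may therefore assume that
\be
Q_*=\one\cdot(\kappa\times\kappa)+\sigma T^2\,,\qquad T\equiv\tr\kappa+\tr r\,,\qquad \sigma\neq0\,.
\ee
We use the definitions \eqref{GammaLambda} for vectors $n$ of any length, so that $\Gamma_n$, $\Lambda_n$ and $J_n$ are polynomial in $n$. Writing $n^2\equiv n_in_i$, we have for $Q_*$
\be
\label{Gstar}
\Gamma_n^*=-\tfrac12n^2\,\one+\big(\tfrac12+\sigma\big)nn\,,\qquad \det\Gamma_n^*=\tfrac14\sigma\,(n^2)^3\,,\qquad \Lambda_n^*r=\sigma(\tr r)\,n\,.
\ee
In particular, $\Gamma_n$ is invertible for all real $n\neq0$ when $Q$ is close to $Q_*$.

\subsection{Reduction to a linear problem}

Varying the parameters of \eqref{family} at $Q_*$ gives the tangent vectors
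\be
\label{tangent}
\delta E\cdot(\kappa\times\kappa)+2\,\delta b\;\kappa\cdot r+\delta\sigma\,T^2+2\sigma T\,(\delta\ell\cdot\kappa+\delta E\cdot r)\,.
\ee
Suppose that this form vanishes. Its $rr$ part gives $\delta E=\varepsilon\one$ and $\delta\sigma=-2\varepsilon\sigma$ for some number $\varepsilon$. Its $\kappa r$ part then gives $\delta b=0$ and $\delta\ell=\varepsilon\one$, and its $\kappa\kappa$ part gives $\varepsilon=0$. The parametrization is thus an immersion. A small neighbourhood in parameter space is mapped diffeomorphically onto a fourteen-dimensional submanifold ${\cal F}_0$ through $Q_*$. It remains to show that all solutions of $\CR$ near $Q_*$ lie in ${\cal F}_0$.

Assume on the contrary that there are solutions $Q_p\notin{\cal F}_0$, $p=1,2,\dots$, converging to $Q_*$. Let $F_p$ be the point of ${\cal F}_0$ nearest to $Q_p$ in a Euclidean norm, and let $\varepsilon_p\equiv\|Q_p-F_p\|$. Along a subsequence,
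\be
\label{limit}
\frac{Q_p-F_p}{\varepsilon_p}\ \longrightarrow\ q=\qa(\kappa,\kappa)+2\qb(\kappa,r)+\qc(r,r)\,,
\ee
where $q$ has unit norm and is orthogonal to the tangent space \eqref{tangent}. We will reach a contradiction by showing that $q$ belongs to this tangent space.

For each unit vector $n$, the forms $\sS$ and $\sV$ depend smoothly on $Q$ and vanish at both $Q_p$ and $F_p$. Their derivatives at $Q_*$ in the direction $q$ therefore vanish. The derivative of the stationary value \eqref{Qbar} is $q$ evaluated at the stationary point of $Q_*$. This point is
\be
\kappa=w-(\eta\tr w+\tr r)\,nn\,,\qquad \eta\equiv1+1/\sigma\,.
\ee
Let $x$ and $y$ be TT with respect to $n$. The linearization of $\sV=0$ gives
\begin{align}
&\qc(x,y)=0\,,\label{l1}\\
&\qc(x,\Pi)-2\qb(nn,x)=0\,,\label{l2}\\
&\qc(\Pi,\Pi)-4\qb(nn,\Pi)+4\qa(nn,nn)=0\,,\label{l3}
\end{align}
and that of $\sS=0$ gives
\begin{align}
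&\qb(x,y)-\qb(y,x)=0\,,\label{l4}\\
&\qb(x,\Pi)+\qb(\Pi-2\eta\,nn,x)-2\qa(x,nn)=0\,.\label{l5}
\end{align}
We need one more condition, which comes from the nonlinear structure of $\sV=0$.

\subsection{A divisibility condition}

Fix a real vector $\xi$ and real symmetric matrices $\gamma$, $\gamma'$. Put $r=J_n\gamma$ and $r'=J_n\gamma'$, and associate with any form $Q$ the polynomial
\be
m_Q(n)\equiv\det\big(\Gamma_n\xi,\ \Lambda_nr,\ \Lambda_nr'\big)\,.
\ee
For $Q\in{\cal F}$ one has $\Lambda_nr=\sigma(E\cdot r)\,\ell n$. The last two columns are then parallel, and $m_Q=0$.

Now let $Q$ be a solution of $\CR$ close to $Q_*$. Consider the Gram matrix of $Q$ on the three vectors $(n\odot\xi,0)$, $(0,r)$ and $(0,r')$. By \eqref{Cbar} and $\bar\sC=0$, it equals the Gram matrix of $\Gamma_n^{-1}$ on $\Gamma_n\xi$, $\Lambda_nr$ and $\Lambda_nr'$. Its determinant is a polynomial in $n$, and it is equal to $m_Q^2/\det\Gamma_n$. Hence $\det\Gamma_n$ divides $m_Q^2$.

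Factor $\det\Gamma_n$ into irreducible real polynomials, $\det\Gamma_n\propto\prod_if_i^{\,d_i}$, and define
\be
\Delta_Q\equiv\prod_if_i^{\lceil d_i/2\rceil}\,.
\ee
By unique factorization, $\Delta_Q$ divides both $\det\Gamma_n$ and $m_Q$. Since $\det\Gamma_n$ has degree six, $\Delta_Q$ has degree at least three. It is homogeneous and has no real zero other than $n=0$, so its degree is even. The degree is therefore four or six.

Normalize the polynomials $\Delta_{Q_p}$ to unit norm. Along a further subsequence, they have a fixed degree and converge to a polynomial $\Delta\neq0$. Divisibility passes to the limit, because multiplication by $\Delta$ is injective and so the quotients remain bounded. Thus $\Delta$ divides $(n^2)^3$. As $n^2$ is irreducible, $\Delta$ is a multiple of $(n^2)^2$.

In the same way, $\Delta$ divides the limit of $m_{Q_p}/\varepsilon_p=(m_{Q_p}-m_{F_p})/\varepsilon_p$. This limit is the derivative of $m_Q$ at $Q_*$ in the direction $q$. By \eqref{Gstar}, it equals
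\be
\label{dm}
-\tfrac12\,\sigma\,n^2\,\det\Big(\xi,\ n,\ (\tr r)\,\Lambda^q_nr'-(\tr r')\,\Lambda^q_nr\Big)\,,\qquad \xi\cdot\Lambda_n^qr\equiv\qb(n\odot\xi,r)\,.
\ee
The determinant in \eqref{dm} must then be divisible by $n^2$. It vanishes for every complex null vector $n$, all products being extended bilinearly. By linearity, $\xi$, $\gamma$ and $\gamma'$ can be complex as well, so that $r$ and $r'$ are arbitrary elements of $W_n$.

For a null vector $n\neq0$, choose $r=ee$, where $e\cdot n=0$ and $e^2=1$. Choose also $r'=n\odot\xi'$, where $\xi'\cdot n=0$. Both matrices belong to $W_n$, with $\tr r=1$ and $\tr r'=0$. It follows that $\Lambda_n^qr'$ is parallel to $n$, that is,
\be
\label{l6}
\qb(n\odot\xi,\,n\odot\xi')=0\qquad\text{whenever}\qquad n^2=n\cdot\xi=n\cdot\xi'=0\,.
\ee

\subsection{Solution of the linear conditions}

The tangent vectors \eqref{tangent} satisfy \eqref{l1}--\eqref{l5} and \eqref{l6}, since $\sS$, $\sV$ and $m_Q$ vanish on ${\cal F}_0$. We can therefore subtract them from $q$ without affecting these conditions. We use this freedom to remove $\qc$, $\qb$ and $\qa$ in turn.

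\paragraph{The form $\qc$.} In any orthonormal frame, the diagonal traceless matrices form a plane. This plane contains three distinct lines of TT matrices, one for each axis. By \eqref{l1}, the quadratic form $\qc$ vanishes on these three lines, and hence on the whole plane. It thus vanishes on all traceless matrices, which means that $\qc(r,r)=(\tr r)\,Z\cdot r$ for some $Z$. Subtracting the tangent vector with $\delta E=Z/(2\sigma)$, we can set $\qc=0$.

\paragraph{The form $\qb$.} Restrict $\qb$ to traceless matrices in both arguments. Under rotations, such bilinear forms decompose into spins $0,1,2,3,4$, each occurring once. The even spins are symmetric and the odd spins are antisymmetric. The solutions of \eqref{l4} and \eqref{l6} form an invariant subspace, which must be a sum of some of these components. To exclude a component, it is enough to exhibit one of its complexified elements that violates a condition. Let $(e_1,e_2,e_3)$ be an orthonormal frame, and set $n_\pm\equiv e_1\pm ie_2$, $x_\pm\equiv n_\pm n_\pm$ and $y_\pm\equiv n_\pm\odot e_3$.
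\begin{itemize}
\item Spin 4 contains $(x_-\cdot\kappa)(x_-\cdot r)$. This is non-zero for $\kappa=r=x_+$, which violates \eqref{l6}.
\item Spin 3 contains $(x_-\cdot\kappa)(y_-\cdot r)-(y_-\cdot\kappa)(x_-\cdot r)$. This is non-zero for $\kappa=x_+$ and $r=y_+$, which violates \eqref{l6}.
\item Spin 2 contains $\tr(x_-\kappa r)$. Since $y_+^2=x_+/4$, this is non-zero for $\kappa=r=y_+$, which violates \eqref{l6}.
\item Spin 1 contains $(\kappa r-r\kappa)_{12}$. This is antisymmetric and non-zero on the two TT polarizations of the direction $e_3$, which violates \eqref{l4}.
\end{itemize}
Only spin 0 remains. Restoring the traces, we have
\be
\qb(\kappa,r)=z_0\,\kappa\cdot r+(Z_1\cdot\kappa)\tr r+(\tr\kappa)\,Z_2\cdot r\,,\qquad \tr Z_2=0\,.
\ee
With $\qc=0$, condition \eqref{l2} gives $Z_2\cdot x=0$ for all TT matrices $x$. As $n$ varies, these span the traceless matrices, so $Z_2=0$. We now subtract the tangent vector with $\delta b=z_0$ and $\delta\ell=Z_1/\sigma$. This leaves $\qc=0$ and sets $\qb=0$.

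\paragraph{The form $\qa$.} Conditions \eqref{l3} and \eqref{l5} reduce to $\qa(nn,nn)=0$ and $\qa(x,nn)=0$. The map $\qa\mapsto\qa(nn,nn)$ sends the 21-dimensional space of quadratic forms onto the 15-dimensional space of quartic polynomials. Its kernel has dimension six, and so consists exactly of the forms $Z\cdot(\kappa\times\kappa)$. For such a form, $\qa(x,nn)=Z\cdot J_nx=-Z\cdot x$. The second condition therefore requires $Z\propto\one$. But $\one\cdot(\kappa\times\kappa)$ is the tangent vector \eqref{tangent} with $\delta E=\delta\ell=\one$, $\delta b=0$ and $\delta\sigma=-2\sigma$.

\medskip
We have shown that $q$ is tangent to ${\cal F}_0$. This contradicts its definition in \eqref{limit} and completes the proof of the Lemma.

\begin{thebibliography}{99}

\bibitem{CM} A.~H.~Chamseddine and V.~Mukhanov, ``Mimetic dark matter,'' JHEP {\bf 11} (2013) 135, arXiv:1308.5410.

\bibitem{Mukohyama} S.~Mukohyama, ``Dark matter as integration constant in Ho\v rava-Lifshitz gravity,'' Phys.\ Rev.\ D {\bf 80} (2009) 064005, arXiv:0905.3563.

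\bibitem{LSV} E.~A.~Lim, I.~Sawicki and A.~Vikman, ``Dust of dark energy,'' JCAP {\bf 05} (2010) 012, arXiv:1003.5751.

\bibitem{Malaeb} O.~Malaeb, ``The theoretical landscape of mimetic gravity: a comprehensive review,'' arXiv:2602.14082.

\bibitem{CMV} A.~H.~Chamseddine, V.~Mukhanov and A.~Vikman, ``Cosmology with mimetic matter,'' JCAP {\bf 06} (2014) 017, arXiv:1403.3961.

\bibitem{Ramazanov} S.~Ramazanov, F.~Arroja, M.~Celoria, S.~Matarrese and L.~Pilo, ``Living with ghosts in Ho\v rava-Lifshitz gravity,'' JHEP {\bf 06} (2016) 020, arXiv:1601.05405.

\bibitem{Ijjas} A.~Ijjas, J.~Ripley and P.~J.~Steinhardt, ``NEC violation in mimetic cosmology revisited,'' Phys.\ Lett.\ B {\bf 760} (2016) 132, arXiv:1604.08586.

\bibitem{Firouzjahi} H.~Firouzjahi, M.~A.~Gorji and S.~A.~Hosseini Mansoori, ``Instabilities in mimetic matter perturbations,'' JCAP {\bf 07} (2017) 031, arXiv:1703.02923.

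\bibitem{LMNV} D.~Langlois, M.~Mancarella, K.~Noui and F.~Vernizzi, ``Mimetic gravity as DHOST theories,'' JCAP {\bf 02} (2019) 036, arXiv:1802.03394.

\bibitem{LN} D.~Langlois and K.~Noui, ``Degenerate higher derivative theories beyond Horndeski: evading the Ostrogradski instability,'' JCAP {\bf 02} (2016) 034, arXiv:1510.06930.

\bibitem{TK} K.~Takahashi and T.~Kobayashi, ``Extended mimetic gravity: Hamiltonian analysis and gradient instabilities,'' JCAP {\bf 11} (2017) 038, arXiv:1708.02951.

\bibitem{HNK} S.~Hirano, S.~Nishi and T.~Kobayashi, ``Healthy imperfect dark matter from effective theory of mimetic cosmological perturbations,'' JCAP {\bf 07} (2017) 009, arXiv:1704.06031.

\bibitem{Zheng17} Y.~Zheng, L.~Shen, Y.~Mou and M.~Li, ``On (in)stabilities of perturbations in mimetic models with higher derivatives,'' JCAP {\bf 08} (2017) 040, arXiv:1704.06834.

\bibitem{Gorji} M.~A.~Gorji, S.~A.~Hosseini Mansoori and H.~Firouzjahi, ``Higher derivative mimetic gravity,'' JCAP {\bf 01} (2018) 020, arXiv:1709.09988.

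\bibitem{Zheng18} Y.~Zheng and T.~Liu, ``Hamiltonian analysis of mimetic gravity with higher derivatives,'' arXiv:1810.03826.

\bibitem{GBM} A.~Ganz, N.~Bartolo and S.~Matarrese, ``Towards a viable effective field theory of mimetic gravity,'' JCAP {\bf 12} (2019) 037, arXiv:1907.10301.

\bibitem{shadowy} A.~De Felice, D.~Langlois, S.~Mukohyama, K.~Noui and A.~Wang, ``Generalized instantaneous modes in higher-order scalar-tensor theories,'' Phys.\ Rev.\ D {\bf 98} (2018) 084024, arXiv:1803.06241.

\bibitem{Horndeski} G.~W.~Horndeski, ``Second-order scalar-tensor field equations in a four-dimensional space,'' Int.\ J.\ Theor.\ Phys.\ {\bf 10} (1974) 363.

\bibitem{BSW} R.~F.~Baierlein, D.~H.~Sharp and J.~A.~Wheeler, ``Three-dimensional geometry as carrier of information about time,'' Phys.\ Rev.\ {\bf 126} (1962) 1864.

\bibitem{GLPV} J.~Gleyzes, D.~Langlois, F.~Piazza and F.~Vernizzi, ``Healthy theories beyond Horndeski,'' Phys.\ Rev.\ Lett.\ {\bf 114} (2015) 211101, arXiv:1404.6495.

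\bibitem{HuGao} Y.-M.~Hu and X.~Gao, ``Covariant 3+1 correspondence of the spatially covariant gravity and the degeneracy conditions,'' arXiv:2111.08652.

\bibitem{Arroja} F.~Arroja, N.~Bartolo, P.~Karmakar and S.~Matarrese, ``Cosmological perturbations in mimetic Horndeski gravity,'' JCAP {\bf 04} (2016) 042, arXiv:1512.09374.

\bibitem{JSVY} P.~Jirou\v sek, K.~Shimada, A.~Vikman and M.~Yamaguchi, ``Mimetic K-essence,'' arXiv:2212.14867.

\bibitem{Barvinsky} A.~O.~Barvinsky, ``Dark matter as a ghost free conformal extension of Einstein theory,'' JCAP {\bf 01} (2014) 014, arXiv:1311.3111.

\bibitem{LMR} M.~Libanov, S.~Mironov and V.~Rubakov, ``Generalized Galileons: instabilities of bouncing and Genesis cosmologies and modified Genesis,'' JCAP {\bf 08} (2016) 037, arXiv:1605.05992.

\bibitem{Kobayashi} T.~Kobayashi, ``Generic instabilities of nonsingular cosmologies in Horndeski theory: a no-go theorem,'' Phys.\ Rev.\ D {\bf 94} (2016) 043511, arXiv:1606.05831.

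\end{thebibliography}

\end{document}
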